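\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\title{{\bf Optimal $L^1$-convergence rates to the Barenblatt solution for damped compressible Euler equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent {\bf Abstract:} We study $L^\infty$ weak entropy solutions with finite mass of the one-dimensional isentropic Euler equations with frictional damping. For every adiabatic exponent $\gamma>1$, and with no further decay assumption on the initial density $\rho_0$, we prove that the $L^1$ distance from the density to the Barenblatt solution is at most $C\int\rho_0\min\{1,(1+|x|)t^{-1/(\gamma+1)}\}dx$. A matching lower bound holds for a large class of data. Under the hypothesis used in earlier work the rate is $o(t^{-1/(2(\gamma+1))})$, which is optimal and replaces the best known rate $t^{-\gamma/(2(\gamma+1)^2)+\varepsilon}$. For data with finite first moment the optimal rate is $t^{-1/(\gamma+1)}$. If a moment of order greater than $2\gamma+2$ is finite and the Barenblatt solution is suitably centered, the distance is asymptotic to an explicit multiple of $t^{-1}\log t$.

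\section{Introduction}

This paper is concerned with the large-time behavior of the damped Euler system
\begin{equation}\label{euler}
\left\{\begin{array}{l}
\rho_t+m_x=0,\\
m_t+\left(\rho u^2+\kappa\rho^\gamma\right)_x=-\alpha m,
\end{array}\right.
\end{equation}
for data of finite mass,
\begin{equation}\label{data}
(\rho,u)(x,0)=(\rho_0,u_0)(x),\qquad \rho_0\ge0,\qquad \int_{\R}\rho_0\,dx=M\in(0,+\infty).
\end{equation}
Here $\rho$ is the density, $u$ the velocity, $m=\rho u$ the momentum, and $\gamma>1$ the adiabatic exponent. The change of variables $(x,t)\mapsto(\alpha x/\sqrt\kappa,\alpha t)$ removes the positive constants $\kappa$ and $\alpha$, so we take $\kappa=\alpha=1$ from now on.

If inertia is neglected, \eqref{euler} reduces to the porous medium equation (PME) and Darcy's law,
\begin{equation}\label{pme}
\sigma_t=(\sigma^\gamma)_{xx},\qquad m=-(\sigma^\gamma)_x .
\end{equation}
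Hsiao and Liu \cite{HL} justified this reduction away from vacuum. When the mass is finite, the expected asymptotic state is the Barenblatt solution $\bar\rho$ of mass $M$. Liu \cite{LIU} found particular solutions of \eqref{euler} which approach $\bar\rho$ with relative error $O(t^{-1}\log t)$, and Luo and Zeng \cite{LZ} treated small smooth perturbations of $\bar\rho$ with a physical vacuum boundary.

Large data produce shocks, and one has to work with $L^\infty$ weak entropy solutions; see \cite{DCL,HP} for their construction. Their convergence to $\bar\rho$ was first proved by Huang, Marcati and Pan \cite{HMP}. The subsequent $L^1$ theory assumes that
\begin{equation}\label{y0}
y_0(x):=-\int_{-\infty}^x\big(\rho_0(r)-\bar\rho(r,0)\big)dr\ \in L^2(\R),
\end{equation}
and gives estimates of the form
$$
\|(\rho-\bar\rho)(\cdot,t)\|_{L^1}\le C_\varepsilon(1+t)^{-\beta+\varepsilon}.
$$
Huang, Pan and Wang \cite{HPW} obtained $\beta=\frac1{4(\gamma+1)}$ for $1<\gamma<3$, and Geng and Huang \cite{GH} obtained $\beta=\frac1{(\gamma+1)^2}$ for $\gamma\ge2$. Luo and Xiao reached
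$$
\beta=\frac{\gamma}{2(\gamma+1)^2},
$$
first for $\gamma\ge2$ and $1<\gamma<\frac97$ in \cite{LX1}, and then for all $\gamma>1$ in \cite{LX2}. To our knowledge this is the best result so far. For time-dependent damping see \cite{GHW,LX2}, and for a relative entropy approach in scaling variables see \cite{ES}.

These exponents are less than half of the exponent $\frac1{\gamma+1}$ which holds for the PME itself when the second moment is finite \cite{CT,OTT}. In the present paper we determine the optimal $L^1$ rate for all $\gamma>1$. We remove \eqref{y0} and bound the error by an explicit integral of $\rho_0$. Under \eqref{y0} the optimal exponent turns out to be $\frac1{2(\gamma+1)}$, and for finite first moment it is $\frac1{\gamma+1}$. We also show that, after centering, every entropy solution with sufficiently localized data converges at exactly the rate of Liu's particular solutions. See Theorem \ref{main} and Corollary \ref{cor}.

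The main result is stated in section 2. Section 3 collects facts about the PME and its Barenblatt profile. In section 4 we derive the basic inequalities for entropy solutions in the mass coordinate. The proofs are completed in section 5, and two technical lemmas are placed in the Appendix.

\section{Preliminaries and main result}

We write $\|\cdot\|_{L^p}$ for the norm of $L^p(\R)$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(0,M)$, and $\|\cdot\|_\infty$ is the essential supremum. Positive constants $C$, $c$ may depend on $\gamma$, on the data and on the bound $\Lambda$ below, but not on time. Put
$$
k=\frac1{\gamma+1},\qquad H(\rho)=\frac{\rho^\gamma}{\gamma-1},\qquad \pi(\rho)=H'(\rho),
$$
$$
H(\rho|\sigma)=H(\rho)-H(\sigma)-\pi(\sigma)(\rho-\sigma).
$$

\begin{definition}\label{def}
A pair $(\rho,m)$ is an entropy solution of \eqref{euler}--\eqref{data} if $0\le\rho\le\Lambda$ and $|m|\le\Lambda\rho$ for some constant $\Lambda$, if \eqref{euler}--\eqref{data} hold in the weak sense, and if
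\begin{equation}\label{energy}
\Big(\tfrac12\rho u^2+H(\rho)\Big)_t+\Big(u\big(\tfrac12\rho u^2+H(\rho)+\rho^\gamma\big)\Big)_x+\rho u^2\le0
\end{equation}
in the sense of distributions on $\R\times(0,\infty)$.
\end{definition}

The solutions considered in \cite{HPW,GH,LX1,LX2} belong to this class; the bounds on $\rho$ and $m$ are the invariant region property (see \cite[Lemma 3.3]{LX1}). We need no entropy other than the mechanical energy. We always use the representative of $(\rho,m)$ which is weakly-$*$ continuous in $t\ge0$.

For $r>0$ define $U_r\ge0$ by
$$
\pi(U_r(\xi))=\frac k2(r^2-\xi^2)_+ ,\qquad\mbox{so that}\quad (U_r^\gamma)'=-k\xi U_r .
$$
Choose $R$ such that $U:=U_R$ has mass $M$. Then $U_r$ has mass $M(r/R)^{\frac{\gamma+1}{\gamma-1}}$. The Barenblatt solution is
$$
\B(x,t)=t^{-k}U(t^{-k}x),\qquad \bar\rho(x,t)=\B(x,1+t).
$$
Since $U\in W^{1,1}(\R)$ has compact support,
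\begin{equation}\label{dil}
\|\lambda^{-1}U(\cdot/\lambda)-U\|_{L^1}=|\lambda-1|\big(\|(\xi U)'\|_{L^1}+o(1)\big)\quad\mbox{as }\lambda\to1 .
\end{equation}
In particular, a fixed shift of time changes $\B$ by $O(1/t)$ in $L^1$.

The rate will be expressed by
$$
\omega(t)=\int_\R\rho_0(x)\min\Big\{1,\frac{1+|x|}{t^{k}}\Big\}dx,\qquad t\ge1 .
$$
This function decreases to $0$, while $t^k\omega(t)$ is nondecreasing and at least $M$. Whenever it makes sense in $(-\infty,+\infty]$, let
$$
x_0=\frac1M\int_\R(x+u_0)\rho_0\,dx
$$
be the limiting center of mass. Finally, let $a(t)$ solve
\begin{equation}\label{ode}
a''+a'=ka^{-\gamma},\qquad a(0)=1,\quad a'(0)=k .
\end{equation}
Then $\hat\rho(x,t)=a^{-1}U((x-x_0)/a)$ is the density of one of Liu's particular solutions; see also \cite{LZ}.

Our main result is the following.

\begin{theorem}\label{main}
Let $1<\gamma<+\infty$, $\rho_0\in L^1(\R)\cap L^\infty(\R)$ and $u_0\in L^\infty(\R)$. Let $(\rho,m)$ be any entropy solution of \eqref{euler}--\eqref{data}.

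\noindent(i) For all $t\ge1$,
\begin{align}
\|(\rho-\bar\rho)(\cdot,t)\|_{L^1}&\le C\omega(t),\label{L1}\\
\|(\rho-\bar\rho)(\cdot,t)\|_{L^{\gamma+1}}^{\gamma+1}&\le C\big(t^{-\gamma k}\omega(t)^2+t^{-1}\big).\label{Lg}
\end{align}

\noindent(ii) If $\int_{-\infty}^0|x|\rho_0\,dx<\infty$ and $x_0\ne0$ (possibly $x_0=+\infty$), then for all large $t$,
$$
\|(\rho-\bar\rho)(\cdot,t)\|_{L^1}\ge c\,\omega(t).
$$

\noindent(iii) If $\int|x|^q\rho_0\,dx<\infty$ for some $q>2\gamma+2$, then $\|(\rho-\hat\rho)(\cdot,t)\|_{L^1}\le C/t$ for $t\ge1$, and
\begin{equation}\label{log}
\lim_{t\to\infty}\frac t{\log t}\,\|\rho(\cdot,t)-\bar\rho(\cdot-x_0,t)\|_{L^1}=\frac{\gamma}{(\gamma+1)^2}\|(\xi U)'\|_{L^1}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
In the setting of Theorem \ref{main}, $\|(\rho-\bar\rho)(\cdot,t)\|_{L^1}\to0$. Moreover:

\noindent(a) If \eqref{y0} holds, then
$$
\|(\rho-\bar\rho)(\cdot,t)\|_{L^1}=o\big(t^{-\frac1{2(\gamma+1)}}\big),
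$$
$$
\|(\rho-\bar\rho)(\cdot,t)\|_{L^\gamma}^\gamma\le Ct^{-\frac{2\gamma^2-1}{2\gamma(\gamma+1)}},\qquad
\|(\rho-\bar\rho)(\cdot,t)\|_{L^{\gamma+1}}^{\gamma+1}\le Ct^{-1}.
$$

\noindent(b) The $L^1$ rate in (a) is optimal. For each positive function $\varphi(t)\to0$ there are data satisfying \eqref{y0} for which every entropy solution has
$$
\limsup_{t\to\infty}\frac{\|(\rho-\bar\rho)(\cdot,t)\|_{L^1}}{\varphi(t)\,t^{-\frac1{2(\gamma+1)}}}=+\infty .
$$

\noindent(c) If $\int|x|\rho_0\,dx<\infty$, then $\|(\rho-\bar\rho)(\cdot,t)\|_{L^1}\le Ct^{-\frac1{\gamma+1}}$. This is the exact order whenever $x_0\neq0$.
\end{corollary}

\begin{remark}\label{rm}
{\rm Part (a) has the hypotheses of \cite[Theorem 2.2]{LX1}, with no restriction on $\gamma$. It improves each of the three exponents there, because
$$
\frac1{2(\gamma+1)}>\frac\gamma{2(\gamma+1)^2},\qquad
\frac{2\gamma^2-1}{2\gamma(\gamma+1)}>\frac{\gamma^2+\gamma-1}{(\gamma+1)^2},\qquad
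1>\frac{\gamma^2+2\gamma}{(\gamma+1)^2}.
$$
The first two inequalities also give the comparison with the constant damping case of \cite{LX2}. Part (iii) of the theorem shows that some condition like $x_0\ne0$ is needed in part (ii). We claim optimality only for the $L^1$ rates, and not for the $L^\gamma$ and $L^{\gamma+1}$ rates or for the order of the moment in (iii).

The proof does not use higher entropies. If $X(h,t)$ is the position of the particle with mass $h$ to its left, then \eqref{euler} formally reads $\ddot X+\dot X=-\nabla E(X)$ with a convex functional $E$, and the PME is the gradient flow of $E$. This point of view comes from Otto \cite{OTT}. Carrillo, Choi and Tse \cite{CCT} used it for damped Euler equations with potential forces, and Alvarez \cite{ALV} studied the abstract second order equation. The key step for (i) is Proposition \ref{propG}: an entropy solution satisfies the variational inequality of the gradient flow up to the derivative of a rapidly decaying monotone function. This is in the spirit of the memory functionals of Levin and Nohel \cite{LN} and of the error estimators of Nochetto, Savar\'e and Verdi \cite{NSV}. It lets us compare $\rho$ with PME solutions at every time, and not only on average in time. We can then use $L^1$ contraction and the Aronson--B\'enilan inequality, whose role in one-dimensional asymptotics goes back to V\'azquez \cite{V83}.

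For (iii) we use a relative entropy (cf. \cite{LT}) in which the two flows are compared at equal mass rather than at equal position. It is combined with a nonlinear Poincar\'e inequality that has the sharp constant.}
\end{remark}

\section{Some auxiliary results}

By homogeneity, and by compactness of the segment $\rho+\sigma=1$, we have for $\rho,\sigma\ge0$
\begin{equation}\label{Hlow}
H(\rho|\sigma)\ge c(\rho+\sigma)^{\gamma-2}(\rho-\sigma)^2,\qquad
|\rho-\sigma|^{\gamma+1}\le C(\rho+\sigma)H(\rho|\sigma).
\end{equation}
The first lemma is an inequality of Csisz\'ar--Kullback type (cf. \cite{CT,OTT}).

\begin{lemma}\label{lemCK}
Let $\varrho\ge0$ have mass $M$, and let $\sigma\ge U_r$ with $R/2\le r\le R$. Then
$$
\|\varrho-U\|_{L^1}\le C(R-r)+C\Big(\int H(\varrho|\sigma)\,d\xi\Big)^{1/2}.
$$
\end{lemma}

\begin{proof}
Since the masses agree,
$$
\|\varrho-U\|_{L^1}=2\int(U-\varrho)_+\le C(R-r)+2\int(U_r-\varrho)_+ .
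$$
The function $H(\varrho|\sigma)$ increases in $\sigma$ for $\sigma\ge\varrho$. Hence, where $\varrho<U_r$,
$$
H(\varrho|\sigma)\ge H(\varrho|U_r)\ge cU_r^{\gamma-2}(U_r-\varrho)^2 .
$$
Now apply the Cauchy--Schwarz inequality. The integral $\int_{-r}^rU_r^{2-\gamma}d\xi$ is bounded because $\frac{2-\gamma}{\gamma-1}>-1$.
\end{proof}

We shall use the following classical facts about the PME.

\begin{lemma}[\cite{AB,VAZ}]\label{lemPME}
Let $0\le\sigma_0\in L^1(\R)\cap L^\infty(\R)$ have mass $M$. The PME has a unique bounded nonnegative weak solution $\sigma\in C([0,\infty);L^1(\R))$ with data $\sigma_0$. It is continuous for $t>0$ and conserves mass. The $L^1$ distance between two solutions is nonincreasing. For every $t>0$,
\begin{equation}\label{AB}
\sigma\le\min\{\|\sigma_0\|_\infty,\,C(\gamma,M)t^{-k}\},\qquad \pi(\sigma)_{xx}\ge-\frac kt\quad\mbox{in }\mathcal D'(\R).
\end{equation}
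\end{lemma}

Suppose that $f\ge0$ is bounded and $f''\ge-\lambda$ on $\R$, with $\lambda>0$. At each point $x$ of differentiability,
\begin{equation}\label{semi}
f(x+y)\ge f(x)+f'(x)y-\frac\lambda2y^2\qquad(y\in\R).
\end{equation}
The choice $y=f'(x)/\lambda$ gives $|f'|^2\le2\lambda\|f\|_\infty$. Since $1+(\gamma-1)k=2\gamma k$, the velocity $-\pi(\sigma)_x$ of a PME solution therefore satisfies
\begin{equation}\label{vel}
|\pi(\sigma)_x|\le C\min\{t^{-1/2},t^{-\gamma k}\}.
\end{equation}

Write $F_\sigma(\xi)=\int_{-\infty}^\xi\sigma$. The constant in the second inequality of \eqref{AB} is attained by $\B$. This allows us to pass from a weak norm to strong norms without loss.

\begin{lemma}\label{lemconv}
Let $\sigma$ be continuous with mass $M$, $0\le\sigma\le C$ and $\pi(\sigma)''\ge-k$. Suppose that $\int_{-R}^R|F_\sigma-F_U|\,d\xi\le\varepsilon$, where $\varepsilon$ is small enough. Then
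$$
\sigma\ge U_{R-C\varepsilon},\qquad \|\sigma-U\|_{L^1}\le C\varepsilon,\qquad \|\sigma^\gamma-U^\gamma\|_\infty\le C\varepsilon .
$$
\end{lemma}

\begin{proof}
The function $\phi=\pi(\sigma)-\frac k2(R^2-\xi^2)$ is convex on $\R$. Fix three disjoint closed intervals in $[-R/2,R/2]$. If $\zeta\ge0$ is a fixed smooth function of integral one supported in one of them, then $|\int(\sigma-U)\zeta|\le C\varepsilon$ by integration by parts. So each interval contains a point where $|\sigma-U|\le C\varepsilon$. As $U\ge c$ on $[-R/2,R/2]$, we obtain uniformly separated points $\xi_1<\xi_2<\xi_3$ with $|\phi(\xi_i)|\le C\varepsilon$.

To the right of $\xi_2$, the graph of $\phi$ lies above its secant through $\xi_1,\xi_2$. To the left of $\xi_2$, it lies above its secant through $\xi_2,\xi_3$. Hence $\phi\ge-C\varepsilon$ on $[-R,R]$, which gives $\sigma\ge U_{R-C\varepsilon}$. It follows that $\|\sigma-U\|_{L^1}=2\int(U-\sigma)_+\le C\varepsilon$ and that $U^\gamma-\sigma^\gamma\le C\varepsilon$.

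It remains to consider a point $\xi_0$ with $\sigma(\xi_0)>U(\xi_0)$. If $|\xi_0|\ge R$, the Lipschitz bound for $\pi(\sigma)$ gives
$$
c\,\sigma(\xi_0)^\gamma\le\int_{|\xi|\ge R}\sigma\,d\xi\le C\varepsilon .
$$
If $|\xi_0|<R$, choose $r\in(R,C]$ with $U_r(\xi_0)=\sigma(\xi_0)$. By convexity, $\phi\ge\phi(\xi_0)$ on a half-line $I$ with endpoint $\xi_0$, and so $\sigma\ge U_r\ge U$ on $I$. Integrating $(U_r^\gamma-U^\gamma)'=-k\xi(U_r-U)$ over $I$, we find
$$
\sigma(\xi_0)^\gamma-U(\xi_0)^\gamma\le kr\int_I(U_r-U)\,d\xi\le C\varepsilon .\qedhere
$$
\end{proof}

\section{Some properties of entropy solutions in the mass coordinate}

Let $(\rho,m)$ be an entropy solution, and set
$$
F(x,t)=\int_{-\infty}^x\rho(r,t)\,dr,\qquad X(h,t)=\inf\{x:F(x,t)>h\},\quad 0<h<M .
$$
For a nondecreasing function $T$ on $(0,M)$ we denote by $T'$ or $T_h$ its pointwise derivative, which exists almost everywhere. Thus jumps, which correspond to vacuum, are ignored. Put
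$$
e(v)=\frac{v^{1-\gamma}}{\gamma-1},\qquad E(T)=\int_0^Me(T')\,dh .
$$
The next lemma is the part of the Euler--Lagrange correspondence (cf. \cite{WAG}) that we need.

\begin{lemma}\label{lemLag}
The mass is conserved, and $F$ is Lipschitz with $F_x=\rho$, $F_t=-m$. For every $t$ and every Borel function $f\ge0$,
\begin{equation}\label{push}
\int_\R f(x,F)\rho\,dx=\int_0^Mf(X,h)\,dh,\qquad X_h=\frac1{\rho(X,t)}\ \mbox{ a.e.}
\end{equation}
In particular $E(X)=\int H(\rho)dx$. Moreover $\|X(t)-X(s)\|_\infty\le\Lambda|t-s|$. The time derivative of $X$ is $\dot X:=u(X,t)$, and it is weakly continuous from $[0,\infty)$ to $L^2(0,M)$.
\end{lemma}

\begin{proof}
Test the continuity equation with $\chi((|x|+\Lambda t)/n)$, where $\chi$ is a nonincreasing cutoff. This gives $\int\rho\,dx\le M$. Hence $m\in L^\infty_tL^1_x$, and ordinary cutoffs give conservation of mass and $F_t=-m$.

The map $X$ carries $dh$ to $\rho\,dx$, and $F(X(h,t),t)=h$. This proves the first formula in \eqref{push}. It also shows that, for a.e. $h$, $F$ has the positive derivative $\rho(X,t)$ at $X(h,t)$, which proves the second.

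From $|F_t|\le\Lambda F_x$ we get
$$
F(x-\Lambda|t-s|,s)\le F(x,t)\le F(x+\Lambda|t-s|,s),
$$
and hence the Lipschitz bound for $X$. Finally, let $\zeta\in C_c^1(0,M)$. Testing the continuity equation with $x\zeta(F)$ and using $\rho F_t+mF_x=0$, we obtain
$$
\frac d{dt}\int_0^MX\zeta\,dh=\int_\R m\,\zeta(F)\,dx=\int_0^Mu(X,t)\zeta\,dh .
$$
The middle term is continuous in $t$.
\end{proof}

For two densities of mass $M$ and a closed interval $I\subset\R$, computing the area between the graphs in two ways gives
\begin{equation}\label{area}
\int_I|F_1-F_2|\,dx=\int_0^M|\mathsf p_I(X_1)-\mathsf p_I(X_2)|\,dh,
\end{equation}
where $\mathsf p_I$ is the nearest point projection onto $I$.

By \eqref{vel}, the same construction applies to PME solutions at positive times, with $u=-\pi(\sigma)_x$. We denote by $Y(h)$ the inverse of $F_U$, so that $\B$ corresponds to $t^kY$. For $s\ge0$, let $\tilde\rho_s$ be the PME solution for $t\geq s$ that equals $\rho(\cdot,s)$ at time $s$, and let $\tilde X_s$ be its particle position. Then \eqref{vel} gives
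\begin{equation}\label{Xs}
\|\dot{\tilde X}_s(t)\|_\infty\le C(t-s)^{-\gamma k},\qquad \|\tilde X_s(t)-X(0)\|_\infty\le C_1(1+t),
\end{equation}
with $C$ and $C_1\ge\Lambda$ independent of $s$.

\begin{lemma}\label{lemVI}
Let $T$ be nondecreasing with $E(T)<\infty$. Let $\beta\in C^1(\R)$ be nondecreasing, with $\beta$ and $\beta'$ bounded. Then, in $\mathcal D'(0,\infty)$,
\begin{equation}\label{VI}
\Big(\frac d{dt}+1\Big)\langle\dot X,\beta(X-T)\rangle\le\int_0^M\beta'(X-T)\big[\dot X^2+e(T')-e(X_h)\big]dh .
\end{equation}
If $\tilde X$ belongs to a PME solution of mass $M$, then at every time after the initial one,
\begin{equation}\label{VIP}
\langle\dot{\tilde X},\beta(\tilde X-T)\rangle\le\int_0^M\beta'(\tilde X-T)\big[e(T')-e(\tilde X_h)\big]dh .
\end{equation}
\end{lemma}

\begin{proof}
First let $T$ be continuous and piecewise affine with positive slopes. Then $\psi=\beta(x-T(F))$ is bounded and Lipschitz. It is an admissible test function in the momentum equation, because $m$ and $\rho u^2+\rho^\gamma$ belong to $L^\infty_tL^1_x$. We have $\psi_t=\beta'T'm$ and $\psi_x=\beta'(1-\rho T')$. Therefore
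\begin{align*}
\Big(\frac d{dt}+1\Big)\int m\psi\,dx&=\int\beta'\big[\rho u^2+\rho^\gamma(1-\rho T')\big]dx\\
&=\int_0^M\beta'(X-T)\big[\dot X^2+X_h^{-\gamma}(X_h-T')\big]dh .
\end{align*}
Convexity of $e$ gives $v^{-\gamma}(v-T')\le e(T')-e(v)$, and \eqref{VI} follows. For \eqref{VIP}, start instead from $-\int(\sigma^\gamma)_x\psi\,dx=\int\sigma^\gamma\psi_x\,dx$.

For general $T$, divide $(0,M)$ into $2^n$ equal intervals. Let $T_n$ interpolate $T$ linearly between the interior nodes, and give it slope $1$ on the two end intervals. Then $T_n\to T$ a.e. On an interior interval, $T_n'$ is at least the mean of $T'$. Since $e$ is decreasing and convex, $e(T_n')$ is at most the mean of $e(T')$ there. Thus $e(T_n')\le f_n$ for some functions $f_n\to e(T')$ in $L^1(0,M)$. We pass to the limit by dominated convergence.
\end{proof}

When $X-T$, respectively $\tilde X-T$, is bounded on bounded time intervals, we may take $\beta(z)=z$ in Lemma \ref{lemVI}. Another consequence is the following contraction property (cf. \cite{CGT}).

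\begin{lemma}\label{lemcontr}
Let $\tilde X$ belong to the PME solution with data $\sigma_0$ of mass $M$ at time $0$. If $\Psi$ is convex and Lipschitz and $\Psi\sigma_0\in L^1(\R)$, then
$$
\int_0^M\Psi(\tilde X(t)-t^kY)\,dh\le\int_\R\Psi(x)\sigma_0(x)\,dx .
$$
\end{lemma}

\begin{proof}
By mollification we may assume that $\Psi''$ is continuous and bounded. Apply \eqref{VIP} to $\tilde X$ with $T=t^kY$ and $\beta=\Psi'$. Then apply it to $t^kY$ with $T=\tilde X(t)$ and $\beta(z)=-\Psi'(-z)$. The two right-hand sides cancel, so $\frac d{dt}\int\Psi(\tilde X-t^kY)dh\le0$. As $t\to0$, $\tilde X(t)-t^kY-\tilde X(0)$ tends to zero uniformly.
\end{proof}

Put $K=\frac12\|\dot X\|^2$. Integrating \eqref{energy} in $x$, we find a bounded, right-continuous, nonincreasing function $\E$ on $[0,\infty)$ and a null set $\N$ such that
\begin{equation}\label{glob}
\E=K+E(X)\quad\mbox{outside }\N,\qquad \E'+2K\le0\quad\mbox{in }\mathcal D'(0,\infty).
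\end{equation}
The next proposition is the main tool for Theorem \ref{main}-(i).

\begin{proposition}\label{propG}
There are a Lipschitz function $G$ with $0\le G(t)\le C(1+t)^{-2\gamma k}$ and a function $\delta$, equal to $-G'$ a.e., with the following properties. For every $t\notin\N$ we have $\delta(t)\ge0$ and $\delta(t)+K(t)\le G(t)$. For every such $t$ and every nondecreasing $T$ with $\|T-X(0)\|_\infty\le C_1(1+t)$,
\begin{equation}\label{AVI}
E(X(t))-E(T)+\langle\dot X(t),X(t)-T\rangle\le\delta(t).
\end{equation}
\end{proposition}

\begin{proof}
Let $T$ be nondecreasing, with $T-X(0)$ bounded and $E(T)<\infty$. Put $N=\frac12\|X-T\|^2$. Then $N'=\langle\dot X,X-T\rangle$ is continuous, and \eqref{VI} reads
\begin{equation}\label{NN}
N''+N'\le2K+E(T)-E(X).
\end{equation}

We first estimate the energy. Take $T=X(0)+\lambda h$ with $\lambda>0$, so that $E(T)\le C\lambda^{1-\gamma}$. Integrate \eqref{NN}, using $N+N'\ge-K\geq-C$ and $\int_0^\infty2K\,dt\le\E(0)$. This gives
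$$
t\E(t)\le\int_0^t\E\,d\tau\le C(1+\lambda^2+t\lambda^{1-\gamma}).
$$
The choice $\lambda=t^k$ yields
\begin{equation}\label{Edecay}
\E(t)\le C(1+t)^{-(\gamma-1)k}.
\end{equation}

Now return to a general $T$ and put $\Gamma=\E-E(T)+N'$. Adding \eqref{glob} and \eqref{NN}, we obtain $\Gamma'+\Gamma\le K$. Since $\Gamma$ is right-continuous, it follows that for every $t\ge0$
$$
\Gamma(t)\le g(t)+Ce^{-t}\big(1+\|T-X(0)\|_\infty\big),\qquad g(t):=\int_0^te^{\tau-t}K(\tau)\,d\tau .
$$
If $\|T-X(0)\|_\infty\le C_1(1+t)$, the last term is at most $\frac12C_0e^{-t/2}$ for a suitable $C_0$. So \eqref{AVI} holds with
$$
\delta=g-K+\tfrac12C_0e^{-t/2}.
$$
Set $G=g+C_0e^{-t/2}$. Since $g'=K-g$, we have
$$
G'=-\delta,\qquad G=\delta+K+\tfrac12C_0e^{-t/2}.
$$
Taking $T=X(t)$ in \eqref{AVI} shows that $\delta\ge0$. Hence $G$ is nonincreasing, and
$$
\frac t2G(t)\le\int_{t/2}^tG\,d\tau\le G(t/2)+\E(t/2)+C_0e^{-t/4}.
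$$
Splitting the integral that defines $g(t/2)$ at $t/4$ gives $G(t/2)\le\E(t/4)+Ce^{-t/4}$. The bound on $G$ now follows from \eqref{Edecay} and $1+(\gamma-1)k=2\gamma k$.
\end{proof}

\begin{proposition}\label{propcomp}
For $t\ge s\geq0$ we have $\|X(t)-\tilde X_s(t)\|^2\le2G(s)$. Moreover:

\noindent(a) for every $t\ge1$ there is $s\in[t/4,t/2]$ with $\int H(\rho|\tilde\rho_0)(x,s)\,dx\le C/t$;

\noindent(b) if $t\ge1$, $t\notin\N$ and $s\in[t/4,t/2]$, then $\int H(\rho|\tilde\rho_s)(x,t)\,dx\le Ct^{-2\gamma k}$.
\end{proposition}

\begin{proof}
For $t>s$ put
$$
W=X-\tilde X_s,\qquad D_s=E(X)-E(\tilde X_s)+\langle\dot{\tilde X}_s,W\rangle .
$$
Taking $T=X(t)$ in \eqref{VIP} shows that $D_s\ge0$. By \eqref{Xs} we may take $T=\tilde X_s(t)$ in \eqref{AVI}, and we get
\begin{equation}\label{WD}
\langle\dot W,W\rangle+D_s\le\delta\qquad(t\notin\N).
\end{equation}
Since $\delta=-G'$, integration yields
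\begin{equation}\label{WDint}
\|W(t)\|^2+2\int_s^tD_s\,d\tau\le2G(s).
\end{equation}

Next we relate $D_s$ to the relative entropy. Let $f=\pi(\tilde\rho_s(\cdot,t))$, so that $\dot{\tilde X}_s=-f'(\tilde X_s)$. By \eqref{push}, \eqref{AB} and \eqref{semi},
\begin{equation}\label{HD}
\begin{aligned}
\int H(\rho|\tilde\rho_s)\,dx&=E(X)-E(\tilde X_s)-\int_0^M\big(f(X)-f(\tilde X_s)\big)dh\\
&\le D_s+\frac{k\|W\|^2}{2(t-s)} .
\end{aligned}
\end{equation}
By \eqref{WDint}, $\int_0^\infty D_0\,d\tau\le G(0)$. So $D_0\le4G(0)/t$ at some time in $[t/4,t/2]$, and \eqref{HD} gives (a). In the situation of (b), both $\|W\|$ and $\|\dot W\|$ are $O(t^{-\gamma k})$, by \eqref{WDint}, \eqref{Xs} and $K\le G$. Then \eqref{WD} gives
$$
D_s\le G+\|\dot W\|\|W\|\le Ct^{-2\gamma k},
$$
and we use \eqref{HD} again.
\end{proof}

\section{Proofs}

For a density $f(x,t)$, write $[f]_t(\xi)=t^kf(t^k\xi,t)$. This rescaling preserves $L^1$ distances, takes $\B$ to $U$, and multiplies $\int H(\cdot|\cdot)$ by $t^{(\gamma-1)k}$. We put
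$$
\ell=t^k,\qquad \mu(r)=\int_{|x|>r}\rho_0\,dx .
$$
Then
\begin{equation}\label{omu}
\int_0^\ell\mu\,dr=\int\rho_0\min\{|x|,\ell\}\,dx\le\ell\,\omega(t)\le M+\int_0^\ell\mu\,dr .
\end{equation}
The upper bounds of the theorem are trivial on bounded time intervals. By weak lower semicontinuity of norms, it is enough to prove them for almost every large $t$. In (i) and (ii) we may also replace $\bar\rho$ by $\B$, because $\|\bar\rho-\B\|_{L^1}\le C/t=o(\omega)$ and $\|\bar\rho-\B\|_\infty\le C$.

\subsection{Proof of Theorem \ref{main}-(i)}

\subsubsection{The PME solution with data $\rho_0$}

Fix a large $t$. We bring the tail of $\rho_0$ into $[-\ell,\ell]$ by setting
$$
\rho_0^\sharp=\Big(\rho_0+\frac{\mu(\ell)}{2\ell}\Big)\mathbf 1_{[-\ell,\ell]} .
$$
Let $\rho^\sharp$ be the PME solution with this initial value. By $L^1$ contraction,
$$
\|(\tilde\rho_0-\rho^\sharp)(t)\|_{L^1}\le2\mu(\ell)\le2\omega(t).
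$$
By \eqref{area} and Lemma \ref{lemcontr} with $\Psi(z)=|z|$,
$$
\int_\R|F_{\rho^\sharp}-F_\B|(x,t)\,dx\le\int|x|\rho_0^\sharp\,dx\le\ell\,\omega(t).
$$
Thus $\sigma=[\tilde\rho_0]_t$ satisfies $\int_{-R}^R|F_\sigma-F_U|\,d\xi\le C\omega(t)$. By \eqref{AB}, it also satisfies the other hypotheses of Lemma \ref{lemconv}. So, for all large $t$,
\begin{equation}\label{step1}
[\tilde\rho_0]_t\ge U_{R-C\omega(t)},\qquad \int|[\tilde\rho_0]_t-U|^{\gamma+1}d\xi\le C\omega(t)^2 .
\end{equation}
For the second bound we used $|\sigma-U|^{\gamma+1}\le(\sigma^\gamma-U^\gamma)(\sigma-U)$.

\subsubsection{The $L^1$ estimate}

Let $t\notin\N$ be large, and let $s\in[t/4,t/2]$ be given by Proposition \ref{propcomp}-(a). Then
$$
\int H\big([\rho]_s\,\big|\,[\tilde\rho_0]_s\big)d\xi\le Cs^{(\gamma-1)k-1}=Cs^{-2k}.
$$
Lemma \ref{lemCK} and \eqref{step1} at time $s$ give
$$
\|(\rho-\B)(s)\|_{L^1}\le C\omega(s)+Cs^{-k}\le C\omega(t).
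$$
We now restart the PME at time $s$. Put $\varrho=[\rho]_t$ and $\tau=[\tilde\rho_s]_t$. By $L^1$ contraction, \eqref{AB} and Proposition \ref{propcomp}-(b),
\begin{equation}\label{step2}
\|\tau-U\|_{L^1}\le C\omega(t),\qquad \tau\le C,\qquad \int H(\varrho|\tau)\,d\xi\le\frac Ct .
\end{equation}
By \eqref{Hlow}, $(\tau-\varrho)_+^{\gamma+1}\le CH(\varrho|\tau)$. Hence H\"older's inequality yields
$$
\|\varrho-U\|_{L^1}=2\int_{-R}^R(U-\varrho)_+\le2\|\tau-U\|_{L^1}+2\int_{-R}^R(\tau-\varrho)_+\le C\omega(t)+Ct^{-k}.
$$
Since $\omega(t)\ge Mt^{-k}$, this proves \eqref{L1}.

\subsubsection{The $L^{\gamma+1}$ estimate}

Keep $\varrho$ and $\tau$ as above, and let $\sigma=[\tilde\rho_0]_t$. As $\varrho\le\Lambda t^k$, \eqref{Hlow} and \eqref{step2} give
$$
\int|\varrho-\tau|^{\gamma+1}d\xi\le Ct^{k-1}\le Ct^{-k}.
$$
By \eqref{AB} and \eqref{vel}, $\tau^\gamma$ and $\sigma^\gamma$ have bounded derivatives. Integrating by parts, and using \eqref{area} and Proposition \ref{propcomp}, we get
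\begin{align*}
\int|\tau-\sigma|^{\gamma+1}d\xi&\le\int(\tau^\gamma-\sigma^\gamma)(\tau-\sigma)\,d\xi\le C\int|F_\tau-F_\sigma|\,d\xi\\
&\le Ct^{-k}\|\tilde X_s(t)-\tilde X_0(t)\|\le Ct^{-k}.
\end{align*}
Together with \eqref{step1}, these bounds give $\int|\varrho-U|^{\gamma+1}d\xi\le C(\omega^2+t^{-k})$. Returning to the variable $x$ multiplies this by $t^{-\gamma k}$, and \eqref{Lg} follows. \qed

\subsection{Proof of Theorem \ref{main}-(ii)}

Put $V=X(t)-\ell Y$ and $\tilde V=\tilde X_0(t)-\ell Y$. By Proposition \ref{propcomp}, $\|V-\tilde V\|\le C$. Apply \eqref{area} with $I=[-(R+1)\ell,(R+1)\ell]$. Since $|Y|\le R$,
\begin{equation}\label{low}
\int_0^M\min\{|V|,\ell\}\,dh\le\int_I|F-F_\B|\,dx\le2(R+1)\ell\,\|(\rho-\B)(t)\|_{L^1}.
\end{equation}
It suffices to bound the left side from below by $c\ell\omega(t)$.

\vspace{4pt}
\noindent{\bf Case I}: $x_0=+\infty$. Here $\ell\omega(t)\to\infty$. Lemma \ref{lemcontr} with $\Psi(z)=-\min\{z,\ell\}$ and \eqref{omu} give
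\begin{align*}
\int_0^M\min\{V,\ell\}\,dh&\ge\int_0^M\min\{\tilde V,\ell\}\,dh-C\\
&\ge\int\rho_0\min\{x,\ell\}\,dx-C\ge\ell\omega(t)-C .
\end{align*}

\noindent{\bf Case II}: $x_0$ is finite. Now $\ell\omega(t)$ is bounded. The momentum equation gives $\int m\,dx=e^{-t}\int\rho_0u_0\,dx$. Hence the center of mass $b(t)=\frac1M\int_0^MX\,dh$ satisfies
\begin{equation}\label{center}
b''+b'=0,\qquad b(t)=x_0+O(e^{-t}).
\end{equation}
Thus $\int V\,dh\to Mx_0$. On the other hand, Lemma \ref{lemcontr} with $\Psi(z)=(|z|-\ell/2)_+$ gives
$$
\int_0^M(|V|-\ell)_+\,dh\le\int\rho_0\Big(|x|-\frac\ell2\Big)_+dx+\frac2\ell\|V-\tilde V\|^2\longrightarrow0 .
$$
So the left side of \eqref{low} has lower limit at least $M|x_0|>0$. \qed

\subsection{Proof of Theorem \ref{main}-(iii)}

By Lemma \ref{lemode} in the Appendix, $0<a'\le k$ and $a^{\gamma+1}=t+\gamma k\log t+O(1)$. Put $P(h)=U(Y(h))^\gamma$. Then
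$$
Y'=\frac1{U(Y)},\qquad P'=-kY,\qquad 0\le P\le C\min\{h,M-h\}.
$$
With $b(t)$ as in \eqref{center}, we introduce the following functions of $(h,t)$:
$$
\hat X=aY+b,\qquad \hat u=a'Y+b',\qquad \hat r=\frac{U(Y)}a,\qquad \hat p=\hat r^\gamma=a^{-\gamma}P .
$$
Let $\theta=a'/a>0$, and let a dot denote the time derivative at fixed $h$. By \eqref{ode} and \eqref{center},
\begin{equation}\label{hat}
\dot{\hat u}=-\hat u-\hat p_h,\qquad \hat u_h=\frac\theta{\hat r},\qquad \dot{\hat r}=-\theta\hat r,\qquad \hat X_h=\frac1{\hat r}.
\end{equation}
The function $Z=X-\hat X$ has mean zero on $(0,M)$.

\subsubsection{A relative entropy at equal mass}

We regard the quantities above as functions of $(x,t)$ by substituting $h=F(x,t)$. If $f$ is one of $\hat X$, $\hat u$, $\pi(\hat r)$, $\hat p$, then $f$ is absolutely continuous in $h\in[0,M]$. Its composition with $F$ is continuous and belongs to $W^{1,1}_{\rm loc}$, with
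$$
\partial_xf=\rho f_h,\qquad \partial_tf=\dot f-mf_h .
$$
This follows by approximating $f$ by smooth functions, since $\int|f_h(F)|\rho\,dx=\int_0^M|f_h|\,dh$ and $|m|\le\Lambda\rho$. Locally bounded $W^{1,1}_{\rm loc}$ functions may be used as multipliers in balance laws whose terms are all locally bounded. Where $\rho=0$, we put $u=\hat u$ and $\rho/\hat r=0$. Define
$$
w=u-\hat u,\qquad z=x-\hat X,
$$
$$
\eta=\tfrac12\rho w^2+H(\rho|\hat r),\qquad S=(\rho^\gamma-\hat p)\Big(\frac\rho{\hat r}-1\Big).
$$
Then $|w|\le\Lambda_1$ for some constant $\Lambda_1$, $z(X,t)=Z$, $w(X,t)=\dot Z$, and
\begin{equation}\label{zz}
\partial_xz=1-\frac\rho{\hat r},\qquad \partial_tz+u\,\partial_xz=w,\qquad 0\le H(\rho|\hat r)\le S .
\end{equation}
The last inequality follows from Young's inequality: with $\lambda=\rho/\hat r$,
$$
(\gamma-1)\big(S-H(\rho|\hat r)\big)=\hat p\,\lambda\big((\gamma-1)\lambda^\gamma-\gamma\lambda^{\gamma-1}+1\big)\ge0 .
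$$

\begin{lemma}\label{lemrel}
The function $\int\eta\,dx$ is nonincreasing, after modification on a null set. Let $\Psi(z)=(\lambda^2+z^2)^{q/2}$ with $\lambda$ large enough, or let $\Psi(z)=z^2/2$. Put
$$
J_\Psi=\int\big(\rho\Psi(z)+\rho w\Psi'(z)+2\eta\Psi''(z)\big)dx .
$$
Then, in $\mathcal D'(0,\infty)$,
\begin{equation}\label{JPsi}
J_\Psi'+\int\big(\Psi''(z)-2\Lambda_1|\Psi'''(z)|\big)(\rho w^2+S)\,dx\le0 .
\end{equation}
\end{lemma}

\begin{proof}
From \eqref{euler} and \eqref{hat} we obtain
\begin{align*}
\partial_t(m\hat u)+\partial_x\big((\rho u^2+\rho^\gamma)\hat u\big)&=-2m\hat u-m\hat p_h+\theta\rho^{\gamma+1}/\hat r,\\
\partial_t\big(\tfrac12\rho\hat u^2\big)+\partial_x\big(\tfrac12m\hat u^2\big)&=-\rho\hat u^2-\rho\hat u\hat p_h,\\
\partial_t\big(\rho\pi(\hat r)\big)+\partial_x\big(m\pi(\hat r)\big)&=-\gamma\theta\rho\hat r^{\gamma-1},\\
\partial_t\hat p+\partial_x(\hat u\hat p)&=-\gamma\theta\hat p-m\hat p_h+\rho\hat u\hat p_h+\theta\rho\hat r^{\gamma-1}.
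\end{align*}
Add the second and fourth identities to \eqref{energy}, and subtract the first and third. Since $H(\rho|\hat r)=H(\rho)-\rho\pi(\hat r)+\hat p$, we get
\begin{equation}\label{RE}
\begin{aligned}
&\partial_t\eta+\partial_x\big(u\eta+(\rho^\gamma-\hat p)w\big)+\rho w^2\\
&\qquad\le-\frac\theta{\hat r}\big(\rho^{\gamma+1}-(\gamma+1)\rho\hat r^\gamma+\gamma\hat r^{\gamma+1}\big)\le0 .
\end{aligned}
\end{equation}
In the same way,
\begin{equation}\label{RM}
\partial_t(\rho w)+\partial_x\big(\rho uw+\rho^\gamma-\hat p\big)=-\rho w .
\end{equation}
Discard the middle member of \eqref{RE}. Multiply the continuity equation by $\Psi(z)$, \eqref{RM} by $\Psi'(z)$, and \eqref{RE} by $\Psi''(z)$. By \eqref{zz}, $(\rho^\gamma-\hat p)\partial_xz=-S$, and therefore
\begin{align*}
\partial_t(\rho\Psi)+\partial_x(m\Psi)&=\rho w\Psi',\\
\partial_t(\rho w\Psi')+\partial_x\big((\rho uw+\rho^\gamma-\hat p)\Psi'\big)&=-\rho w\Psi'+\Psi''(\rho w^2-S),\\
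\partial_t(\eta\Psi'')+\partial_x\big((u\eta+(\rho^\gamma-\hat p)w)\Psi''\big)&\le-\Psi''\rho w^2+\Psi'''w(\eta-S).
\end{align*}
Add the first two lines and twice the third, and use $|\eta-S|\le\rho w^2+S$. This is the local form of \eqref{JPsi}. Its dissipation term is nonnegative, because $|\Psi'''|\le C(q)\lambda^{-1}\Psi''$ for the first choice of $\Psi$ and $\Psi'''=0$ for the second.

On a bounded time interval, all the densities and fluxes are bounded by
$$
C(1+|x|)^q\rho+C(1+|x|)^{q-1}\min\{F,M-F\}.
$$
The integral of this expression is bounded on that interval, since $|X(t)-X(0)|\le\Lambda t$. We may therefore integrate in $x$ with a cutoff and remove the cutoff, using Fatou's lemma for the dissipation. The same argument applied to \eqref{RE} gives the first assertion.
\end{proof}

Take the first choice of $\Psi$, with $\lambda$ so large that also $\Lambda_1|\Psi'|\le\frac12\Psi$. Then $J_\Psi\ge\frac12\int\rho\Psi\,dx$. Moreover $J_\Psi$ is nonincreasing, and it is bounded near $t=0$. Hence
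\begin{equation}\label{Zq}
\int_0^M|Z|^q\,dh\le C\qquad\mbox{for all }t\ge0 .
\end{equation}

\subsubsection{Decay of the relative entropy}

Put $\mathcal S=\int S\,dx$ and $\mathcal H=\int\eta\,dx$. With $\Psi=z^2/2$, we have
$$
J:=J_\Psi=\tfrac12\|Z\|^2+\langle Z,\dot Z\rangle+2\mathcal H,
$$
and Lemma \ref{lemrel} and \eqref{zz} give
\begin{equation}\label{J}
J\ge\tfrac14\|Z\|^2,\qquad J'+\|\dot Z\|^2+\mathcal S\le0,\qquad \mathcal H\le\tfrac12\|\dot Z\|^2+\mathcal S .
\end{equation}
Lemma \ref{lemP} in the Appendix states that
$$
\mathcal S\ge\frac{\gamma k}{a^{\gamma+1}}\Big(\|Z\|^2-Ca^{-1/2}\int_0^M|Z|^{5/2}dh\Big).
$$
For $0<\nu<1$, distinguishing $|Z|\le a^{1-\nu}$ from $|Z|>a^{1-\nu}$ gives
$$
a^{-1/2}|Z|^{5/2}\le a^{-\nu/2}Z^2+a^{-\frac12-(1-\nu)(q-\frac52)}|Z|^q .
$$
Since $q-2>2\gamma$, we can fix $\nu$ so small that the last exponent of $a$ is less than $-2\gamma$. By \eqref{Zq}, there is then $\varepsilon\in(0,\frac12)$ such that, for large $t$,
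\begin{equation}\label{gap}
\mathcal S\ge\frac{\gamma k}t(1-Ct^{-\varepsilon})\|Z\|^2-Ct^{-1-2\gamma k-\varepsilon}.
\end{equation}
On the other hand, \eqref{J} and Young's inequality give
$$
2J\le(1+t^{-1/2})\|Z\|^2+(t^{1/2}+2)\|\dot Z\|^2+4\mathcal S .
$$
Multiply this by $\frac{\gamma k}t(1-C_2t^{-\varepsilon})$, and compare with \eqref{gap} multiplied by $1-4\gamma k/t$. If $C_2$ is large enough, we find for large $t$ that
$$
\frac{2\gamma k}t(1-C_2t^{-\varepsilon})J\le\|\dot Z\|^2+\mathcal S+Ct^{-1-2\gamma k-\varepsilon}\le-J'+Ct^{-1-2\gamma k-\varepsilon}.
$$
Gronwall's inequality yields $J\le Ct^{-2\gamma k}$. Since $\mathcal H$ is nonincreasing and $\mathcal H\le-J'$, we have $\frac t2\mathcal H(t)\le J(t/2)$ for a.e. $t$. Thus, for a.e. large $t$,
\begin{equation}\label{decay}
\|Z\|^2\le Ct^{-2\gamma k},\qquad \mathcal H\le Ct^{-1-2\gamma k}.
\end{equation}

\subsubsection{Conclusion}

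Let $\rho_*=a^{-1}U((x-b)/a)$ be the density that corresponds to $\hat X$. Integration by parts gives
$$
\int\hat p\,dx=ka^{-\gamma}\langle Y,X\rangle,\qquad
ka^{-\gamma}\langle Y,\hat X\rangle=\int\rho_*^\gamma\,dx=(\gamma-1)E(\hat X).
$$
Also $\int\rho\,\pi(\hat r)\,dx=\gamma E(\hat X)$. Hence
$$
\int H(\rho|\hat r)\,dx=E(X)-E(\hat X)+ka^{-\gamma}\langle Y,Z\rangle .
$$
We have $\pi(\rho_*(x))\ge\frac k2a^{-\gamma-1}\big(a^2R^2-(x-b)^2\big)$, with equality at $x=\hat X$. Therefore, by \eqref{decay},
\begin{align*}
\int H(\rho|\rho_*)\,dx&=E(X)-E(\hat X)-\int_0^M\big(\pi(\rho_*(X))-\pi(\rho_*(\hat X))\big)dh\\
&\le\int H(\rho|\hat r)\,dx+\frac{k\|Z\|^2}{2a^{\gamma+1}}\le Ct^{-1-2\gamma k}.
\end{align*}
The rescaling $x=b+a\xi$ multiplies the left side by $a^{\gamma-1}$, and $a^{\gamma-1}t^{-1-2\gamma k}\le Ct^{-2}$. Lemma \ref{lemCK} with $\sigma=U$ and $r=R$ now gives $\|\rho-\rho_*\|_{L^1}\le C/t$. By \eqref{center}, $\|\rho_*-\hat\rho\|_{L^1}\le Ce^{-t}$, and the first assertion of (iii) follows. Finally,
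$$
\frac{a(t)}{(1+t)^k}=1+\gamma k^2\frac{\log t}t+O\Big(\frac1t\Big),
$$
so \eqref{dil} gives \eqref{log}. \qed

\subsection{Proof of Corollary \ref{cor}}

Convergence in $L^1$ follows from $\omega(t)\to0$. Part (c) follows from \eqref{omu} and Theorem \ref{main}-(i),(ii).

For $r\ge R$ we have $\mu(r)=|y_0(r)|+|y_0(-r)|$. So \eqref{y0} is equivalent to $\mu\in L^2(0,\infty)$. In this case, for each fixed $r_0$,
$$
\int_0^\ell\mu\,dr\le Mr_0+\ell^{1/2}\|\mu\|_{L^2(r_0,\infty)},
$$
and \eqref{omu} gives $\omega(t)=o(t^{-k/2})$. The $L^1$ and $L^{\gamma+1}$ bounds in (a) follow from \eqref{L1} and \eqref{Lg}. The $L^\gamma$ bound follows from H\"older's inequality,
$$
\int|f|^\gamma\le\Big(\int|f|\Big)^{1/\gamma}\Big(\int|f|^{\gamma+1}\Big)^{(\gamma-1)/\gamma}.
$$

For (b), choose $\ell_j\ge4^j$ such that $t_j=\ell_j^{\gamma+1}$ satisfies $\varphi(t_j)\le4^{-j}$. Let $u_0=0$ and
$$
\rho_0=\sum_{j\ge1}2^{-j}\ell_j^{-3/2}\mathbf 1_{[\ell_j,2\ell_j]} .
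$$
Then $\rho_0\in L^1\cap L^\infty$, $\|\mu\|_{L^2(0,\infty)}\le\sqrt2$, and $x_0=+\infty$. Moreover,
$$
\omega(t_j)\ge2^{-j}\ell_j^{-1/2}\ge2^j\varphi(t_j)\,t_j^{-k/2}.
$$
Theorem \ref{main}-(ii) completes the proof. \qed

\section{Appendix}

We prove the two lemmas used in the proof of Theorem \ref{main}-(iii).

\begin{lemma}\label{lemode}
The solution of \eqref{ode} is global, $0<a'\le k$, and
$$
a^{\gamma+1}=t+\gamma k\log t+O(1)\qquad\mbox{as }t\to\infty .
$$
\end{lemma}

\begin{proof}
We have
$$
a'(t)=ke^{-t}+k\int_0^te^{s-t}a(s)^{-\gamma}ds .
$$
Hence $a$ is increasing, $ka^{-\gamma}\le a'\le k$, and the solution is global. The lower bound gives $a\ge(1+t)^k$. Inserting this in the formula, we get $a'\le C(1+t)^{-\gamma k}$ and $a\le C(1+t)^k$. Thus $A=a^{\gamma+1}$ satisfies $A\ge1+t$, $0<A'\le C$, and
$$
A''+A'=1+\gamma k\frac{(A')^2}A .
$$
It follows that $A'=1+O(1/t)$ and $A=t+O(\log t)$. The right side is therefore $1+\gamma k/t+O(t^{-2}\log t)$, and one more integration ends the proof.
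\end{proof}

The second lemma is a nonlinear form of the sharp Poincar\'e inequality for the Barenblatt profile. The use of pairs of points follows a classical proof of variance bounds (cf. \cite{CAC}).

\begin{lemma}\label{lemP}
In the notation of subsection 5.3,
$$
\int_\R S\,dx\ge\frac{\gamma k}{a^{\gamma+1}}\Big(\|Z\|^2-Ca^{-1/2}\int_0^M|Z|^{5/2}dh\Big).
$$
\end{lemma}

\begin{proof}
The function
$$
\Phi(y)=\frac{\gamma y^2}{1+(\gamma-1)y_+}
$$
is convex on $\R$. We claim that $(\lambda^\gamma-1)(\lambda-1)\ge\Phi(1-\lambda)$ for $\lambda\ge0$. For $\lambda\ge1$ this is the inequality $\lambda^\gamma-1\ge\gamma(\lambda-1)$. For $0<\lambda<1$ it is equivalent to $\lambda^{-\gamma}\ge1+\gamma(\lambda^{-1}-1)$, and for $\lambda=0$ both sides equal $1$. By \eqref{zz}, therefore,
\begin{equation}\label{SPhi}
S\ge a^{-\gamma}P(F)\,\Phi(\partial_xz).
\end{equation}

For $h'<h$ write $\Delta Y=Y(h)-Y(h')$, and define $\Delta X$ and $\Delta Z$ in the same way. Then $\Delta X=a\Delta Y+\Delta Z>0$. Since $P'=-kY$, $P(M)=0$ and $Y$ has mean zero,
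$$
P(s)=k\int_s^MY\,dh=\frac kM\iint_{h'<s<h}\Delta Y\,dh'\,dh .
$$
Insert this in \eqref{SPhi} and use Fubini's theorem:
$$
\int_\R S\,dx\ge\frac k{Ma^\gamma}\iint_{h'<h}\Delta Y\Big(\int_{X(h')}^{X(h)}\Phi(\partial_xz)\,dx\Big)dh'\,dh .
$$
By Jensen's inequality, the inner integral is at least
$$
\Delta X\,\Phi\Big(\frac{\Delta Z}{\Delta X}\Big)\ge\frac{\gamma(\Delta Z)^2}{a\Delta Y+\gamma|\Delta Z|}.
$$
Since $(1+y)^{-1}\ge1-\sqrt y$ for $y\ge0$, we obtain
$$
\int_\R S\,dx\ge\frac{\gamma k}{Ma^{\gamma+1}}\iint_{h'<h}\Big((\Delta Z)^2-\sqrt{\frac\gamma a}\,\frac{|\Delta Z|^{5/2}}{(\Delta Y)^{1/2}}\Big)dh'\,dh .
$$
As $Z$ has mean zero, $\iint_{h'<h}(\Delta Z)^2=M\|Z\|^2$. For the second term we use $|\Delta Z|^{5/2}\le C(|Z(h)|^{5/2}+|Z(h')|^{5/2})$ and
$$
\int_0^M\frac{dh'}{|Y(h)-Y(h')|^{1/2}}=\int_{-R}^R\frac{U(\xi)\,d\xi}{|Y(h)-\xi|^{1/2}}\le C .\qedhere
$$
\end{proof}

\end{document}
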